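\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\csg}{\mathbb C\mathrm{SG}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bT}{\mathbf T}
\newcommand{\cB}{\mathcal B}

\title{An Exact Criterion for Covariance in Asymptotically Colinear Complex Sequential Growth Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex sequential growth model for causal sets assigns an amplitude to every covariant event if its measure extends from the cylinder sets to the sigma algebra they generate. The obstruction is the defect of colinearity of the transition amplitudes. Surya and Zalel showed that summability of the defects of the antichains is sufficient for extension, and that summability of the defects of the chains is necessary. We close this gap for all models in which the defect of the $n$-antichain is $O(n^{-\alpha})$ for some $\alpha>2/3$. In such a model the measure extends if and only if one explicit series converges, namely that of the mean defects in an associated classical model. Neither earlier condition is sharp in this class. We also classify all models with finitely many non-zero couplings. Some restriction on the models is unavoidable: we exhibit two whose defects agree within a factor of four at every node, of which exactly one extends.
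\end{abstract}

\tableofcontents

\section{Introduction}

Causal set theory replaces spacetime by a locally finite partial order \cite{blms}, and one of its main problems is to give these orders a quantum dynamics. A natural starting point is the classical sequential growth of Rideout and Sorkin \cite{rs}, in which elements are born one at a time with probabilities fixed by a sequence of couplings $t_k\ge0$. Questions that do not depend on the order of birth concern the completed, infinite causal set \cite{obs}. They can be answered because a probability measure on the finite stage events always extends to the sigma algebra that these events generate.

Allowing the $t_k$ to be complex gives the complex sequential growth ($\csg$) models, and here the extension may fail. Dowker, Johnston and Surya \cite{djs} showed that it fails for complex percolation unless the amplitudes are non-negative. Surya and Zalel \cite{sz} treated general couplings by means of the amount $\zeta(c)$ by which the moduli of the transition amplitudes from a finite causal set $c$ sum to more than one. We call this the \emph{defect} of $c$. Among $n$-element causal sets the antichain has the largest defect $\zeta_n^a$ and the chain has the smallest, $\zeta_n^c$. Their main theorem says that the measure extends if $\sum\zeta_n^a<\infty$ and does not if $\sum\zeta_n^c=\infty$. A recent application is in \cite{xu}. To our knowledge no sharper criterion has been found, and even the classification of models with finitely many non-zero couplings was left incomplete in \cite{sz}.

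In this work we replace the two extreme defects by a single average. Let $\bz_n$ be the mean defect of the $n$-element causal set grown by the classical model with couplings $|t_k|$. It is given by a closed formula in $t_0,\dots,t_n$. We prove that if $\zeta_n^a=O(n^{-\alpha})$ for some $\alpha>2/3$, apart from a summable set of exceptions, then
\[
\text{the measure extends}\quad\Longleftrightarrow\quad\sum_n\bz_n<\infty .
\]
No regularity of the couplings is assumed. The class contains all models that pass the antichain test of \cite{sz}, and all models with finitely many non-zero couplings. We show that the latter always extend if some $t_k$ with $k\ge2$ is non-zero.

One would like a series test for the defects that decides every $\csg$ model. We show that our criterion does not do so, and that neither does any test which is insensitive to bounded factors in the defects. We do not know whether the exponent $2/3$ is the best possible.

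In Section \ref{growth.sec} we recall the $\csg$ models and the results of \cite{sz}, and introduce the associated classical growth. Section \ref{results.sec} contains our results. The criterion is Theorem \ref{main.thm}, which is proved in Sections \ref{criterion.sec}--\ref{sparse.sec}. Section \ref{examples.sec} treats finitely many couplings and gives further examples. In Section \ref{limits.sec} we solve a family of models which shows the limits of series tests. Section \ref{discussion.sec} discusses what remains open. Appendix \ref{formula.app} derives the formula for $\bz_n$, and Appendix \ref{trees.app} proves an estimate on classical growth.

\section{Sequential Growth and the Extension Problem}\label{growth.sec}

\subsection{Complex Sequential Growth}

Write $[n]=\{0,\dots,n-1\}$. A \emph{node} at stage $n$ is a partial order $c$ on $[n]$ in which $x\prec y$ implies $x<y$. Let $\Omega_n$ be the set of these nodes and $\Omega$ the set of such orders on $\mathbb N$. The \emph{cylinder set} of $c$ consists of the members of $\Omega$ that restrict to $c$.

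A $\csg$ model is given by complex couplings $t_0,t_1,\dots$. Put
\[
\lambda(\varpi,m)=\sum_{k=m}^{\varpi}\binom{\varpi-m}{k-m}t_k,\qquad \lambda_n=\lambda(n,0).
\]
We always assume that $\lambda_n\ne0$ for all $n\ge0$, which is needed for the model to be defined. A transition from stage $n$ in which the past of the new element has $\varpi$ elements, $m$ of them maximal, has amplitude $\lambda(\varpi,m)/\lambda_n$. A common factor in the couplings has no effect, so we do not normalise $t_0$. The amplitudes from each node sum to one. Their product $\mu(c)$ along the history of $c$ therefore defines a finitely additive measure $\mu$ on the algebra generated by the cylinder sets.

\subsection{Extension of the Measure}

We say that $\mu$ \emph{extends} if it has a countably additive extension to the sigma algebra generated by the cylinder sets. Define $\zeta(c)\ge0$ by letting $1+\zeta(c)$ be the sum of the moduli of the transition amplitudes from $c$, and let $S_n=\sum_{c\in\Omega_n}|\mu(c)|$. Then
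\begin{equation}\label{step.eq}
S_{n+1}=S_n+\sum_{c\in\Omega_n}|\mu(c)|\,\zeta(c).
\end{equation}
The following collects Theorems 2.1 and 3.1, Claim 3.3 and Lemmas 3.4 and 3.5 of \cite{sz}.

\begin{theorem}[Surya and Zalel]\label{sz.thm}
The measure extends iff its total variation $|\mu|(\Omega)=\sup_nS_n$ is finite. For $c\in\Omega_n$ we have $\zeta_n^c\le\zeta(c)\le\zeta_n^a$. The measure extends if $\sum\zeta_n^a<\infty$, and does not extend if $\sum\zeta_n^c=\infty$.
\end{theorem}

\subsection{The Associated Classical Growth}

We use the standard description of sequential growth in which the new element selects a subset of the old ones \cite{rs,bl}. Give each $T\subseteq[n]$ the amplitude $A_n(T)=t_{|T|}/\lambda_n$, and extend $A_n$ additively to families of subsets. For $c\in\Omega_n$ let $\dn_cT$ be the set of elements equal to or below an element of $T$. Let $r_c(T)$ be the number of elements \emph{strictly} below an element of $T$.

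The subsets with a given value of $\dn_cT$ form a \emph{cell} of $c$. A cell is a cube: the $m$ maximal elements of $\dn_cT$ belong to $T$, its other $r_c(T)=\varpi-m$ elements are free, and all remaining elements are absent. The amplitude of the cell is therefore $\lambda(\varpi,m)/\lambda_n$.

Let $d(z)=|z|-\operatorname{Re}z$. This function is non-negative, subadditive, positively homogeneous and $2$-Lipschitz. For a partition $\Pi$ of the subsets of $[n]$, put
\[
D(\Pi)=\sum_{X\in\Pi}d(A_n(X)).
\]
Then $\zeta(c)$ is the value of $D$ on the cells of $c$, and refining a partition cannot decrease $D$. Write $c'\subseteq c$ if every relation of $c'$ holds in $c$. In that case $\dn_cT=\dn_c\dn_{c'}T$, so
\begin{equation}\label{mono.eq}
c'\subseteq c\quad\Longrightarrow\quad\zeta(c)\le\zeta(c').
\end{equation}

Let $\Lambda_n=\sum_k\binom nk|t_k|$. Under the probability measure $\bP$, let $\bT=(T_0,T_1,\dots)$ be independent subsets $T_n\subseteq[n]$ with $\bP(T_n=T)=|t_{|T|}|/\Lambda_n$. Let $C_n\in\Omega_n$ be generated by the relations $x\prec i$ for $x\in T_i$, $i<n$. This is the classical growth with couplings $|t_k|$. We define
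\[
\bz_n=\bE\,\zeta(C_n),\qquad \kappa_n=\bE|T_n|.
\]
Computing $\bP(n-1\notin T_n)$ in two ways gives
\begin{equation}\label{kappa.eq}
\Lambda_{n-1}/\Lambda_n=1-\kappa_n/n .
\end{equation}
Since $1+\zeta_n^a=\Lambda_n/|\lambda_n|$, we also have
\begin{equation}\label{mod.eq}
|A_n(T)|=(1+\zeta_n^a)\,\bP(T_n=T).
\end{equation}
To \emph{discard} a family $\cB$ of subsets will mean to set $A_n=0$ on it. By \eqref{mod.eq}, this changes any $D(\Pi)$ by at most $2(1+\zeta_n^a)\bP(T_n\in\cB)$.

We need a second law $\bQ$ for $\bT$. Given $T_0,\dots,T_{n-1}$, choose a cell $X$ of $C_n$ with probability $|A_n(X)|/(1+\zeta(C_n))$. Then choose $T_n$ in $X$ with probabilities proportional to $|t_{|T|}|$.

\begin{lemma}\label{q.lemma}
Let $F=\sum_{n\ge1}\zeta(C_n)$. Then $1+\EQ F\le|\mu|(\Omega)\le\EQ e^F$, and
\begin{equation}\label{dom.eq}
\bQ(T_n=T\mid T_0,\dots,T_{n-1})\le(1+\zeta_n^a)\,\bP(T_n=T).
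\end{equation}
\end{lemma}
\begin{proof}
By construction $S_n=\EQ\prod_{j<n}(1+\zeta(C_j))$, which gives the first statement. The second holds because $|A_n(X)|\le(1+\zeta_n^a)\bP(T_n\in X)$.
\end{proof}

\section{Extension of the Quantum Measure}\label{results.sec}

We first state and prove the criterion. We then give examples, and finally show that a restriction on the models is needed.

\subsection{An Exact Criterion for Bounded Variation}\label{criterion.sec}

For $0<\alpha<1$, consider the condition
\begin{equation}\tag{$H_\alpha$}
\sum_{n:\ \zeta_n^a>n^{-\alpha}}\zeta_n^a<\infty .
\end{equation}
It holds if $\sum\zeta_n^a<\infty$, and also if $\zeta_n^a=O(n^{-\alpha'})$ for some $\alpha'>\alpha$.

\begin{theorem}\label{main.thm}
Let a $\csg$ model satisfy $(H_\alpha)$.
\begin{enumerate}
\item[(i)] If $\alpha>2/3$, then $\mu$ extends if and only if $\sum_n\bz_n<\infty$.
\item[(ii)] If $\kappa_n\ge n^\gamma$ for all large $n$, where $\gamma>1-\alpha$, then $\mu$ extends and $\sum_n\bz_n<\infty$.
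\end{enumerate}
\end{theorem}

The series is explicit. Let $\mathsf e_j$ and $\mathsf h_j$ be the elementary and complete homogeneous symmetric polynomials. We show in Appendix \ref{formula.app} that
\begin{equation}\label{formula.eq}
1+\bz_n=\sum_{0\le m\le\varpi\le n}\frac{|\lambda(\varpi,m)|}{|\lambda_n|}\,
\mathsf e_\varpi\Big(\frac1{\Lambda_0},\dots,\frac1{\Lambda_{n-1}}\Big)
\sum_{j=m}^{\varpi}(-1)^{j-m}\binom jm\,\mathsf h_j(\Lambda_0,\dots,\Lambda_{\varpi-j})\prod_{l<\varpi-j}\Lambda_l .
\end{equation}

By Lemma \ref{q.lemma}, the proof of the theorem is a comparison of $F$ under $\bP$ and under $\bQ$. At stages where the selected sets are large, the mean defects turn out to be summable automatically. At the other stages, we show that no single $T_i$ has much effect on $F$. We begin with four claims about a single stage or range of stages.

\begin{claim}\label{mart.claim}
Let $U_j\subseteq[j]$ be a fixed non-empty set. For $i\ge j$ let $U_{i+1}=U_i\cup\{i\}$ if $T_i$ meets $U_i$, and $U_{i+1}=U_i$ otherwise. Put $v_i=i-|U_i|$. Then for $\theta>0$ and integers $n\ge j$, $w\ge0$,
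\[
\bP(v_n\ge w)\le\Big(1+\frac\theta{\Lambda_{j-1}}\Big)^{-|U_j|}\exp\Big(\theta\sum_{l=w}^{n-1}\frac1{\Lambda_l}\Big).
\]
\end{claim}
\begin{proof}
Given the past, $v_{i+1}=v_i+1$ with probability $\Lambda_{v_i}/\Lambda_i$, and otherwise $v_{i+1}=v_i$. Let $M_i=\prod_{l=v_i}^{i-1}(1+\theta/\Lambda_l)^{-1}$. The conditional mean of $M_{i+1}/M_i$ is
\[
\Big(1+\frac\theta{\Lambda_i}\Big)^{-1}\Big(1+\frac{\Lambda_{v_i}}{\Lambda_i}\frac\theta{\Lambda_{v_i}}\Big)=1,
\]
so $\bE M_n=M_j$. Apply Markov's inequality, and use that $\Lambda_l$ is non-decreasing.
\end{proof}

Models with finitely many non-zero couplings are treated directly in Theorem \ref{finite.thm}. Until the end of Section \ref{sparse.sec} we assume $(H_\alpha)$ and that infinitely many couplings are non-zero. Then $\kappa_n\to\infty$, and $\Lambda_n$ grows faster than any power of $n$.

We consider only sufficiently large $n$, and $N$ is always the power of two with $N\le n<2N$. A stage $n$ is \emph{regular} if it is sufficiently large and $\zeta_n^a\le n^{-\alpha}$. The other stages contribute at most a constant to $F$. The symbol $\delta_n$ stands for any deterministic quantity that is $O(n^{-p})$ for every $p$. Implied constants may depend on the model.

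The next claim says that the defect depends mainly on recent stages. It is in the spirit of the results of Brightwell and Georgiou \cite{bg} on the large scale structure of classical growth. Let $b_n$ be the largest $b$ with $\Lambda_b\le n^{-5}\Lambda_n$, and let $J_n=\{i:b_n<i<n\}$. Let $C_n'\subseteq C_n$ be the order on $[n]$ generated by the $T_i$ with $i\in J_n$ alone. Put
\[
\cB_n=\{T\subseteq[n]:[b_n+1]\not\subseteq\dn_{C_n'}T\},\qquad\rho_n=\bP(T_n\in\cB_n\mid C_n').
\]

\begin{claim}\label{memory.claim}
\begin{enumerate}
\item[(a)] $\sum_{i\in J_n}\kappa_i/i\le1+5\log n$, and $b_n=n^{1-o(1)}$.
\item[(b)] For $i\in J_n$ and $x\ge0$, $\bP(|T_i|\ge x)\le n^5e^{-x(n-i)/n}$.
\item[(c)] $\bE\rho_n\le en^{-2}$, and $\zeta(C_n)\le\zeta(C_n')\le\zeta(C_n)+8\rho_n$ at regular stages.
\end{enumerate}
\end{claim}
\begin{proof}
For $i>b_n$ we have $\Lambda_n/\Lambda_i<n^5$. With \eqref{kappa.eq} this gives the first part of (a). The second part follows since $b_n\to\infty$ and $\kappa_i\to\infty$. For (b) use $\binom ik\le(i/n)^k\binom nk$.

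For (c), fix $y\le b_n$. Apply Claim \ref{mart.claim} with $j=b_n+1$, $U_j=\{y\}$ and $\theta=\Lambda_w/n$ to get $\bP(v_n=w)\le en\Lambda_{b_n}/\Lambda_w$. Hence
\[
\bP(y\notin\dn_{C_n'}T_n)=\sum_{w<n}\bP(v_n=w)\frac{\Lambda_w}{\Lambda_n}\le en^{-3},
\]
and we sum over $y$. Outside $\cB_n$ we have $\dn_{C_n'}T=\dn_{C_n}T$, so the two defects agree once $\cB_n$ is discarded. Together with \eqref{mono.eq}, this proves (c).
\end{proof}

Let $L=\log^2N$. Let $k_n^-$ and $k_n^+$ be the least and greatest $k$ with $\bP(|T_n|=k)\ge e^{-L}$. Discarding the sets whose size is outside $[k_n^-,k_n^+]$ costs only $\delta_n$. Put
\[
s_n=k_n^+-k_n^-,\qquad\omega_n=\frac{s_n^2}{k_n^+}+\frac{s_n^2}{n-k_n^-},
\]
with $\omega_n=0$ if $s_n=0$. The spread $s_n$ can be large at individual stages, but not on average.

\begin{claim}\label{spread.claim}
$\sum_{N\le n<2N}\omega_n\le N^{1+o(1)}$.
\end{claim}
\begin{proof}
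For real $0\le g<g'\le i$, let $R_i=\bP(|T_i|\ge g')/\bP(|T_i|\le g)$. Since $\binom{i+1}k/\binom ik=(i+1)/(i+1-k)$ increases with $k$,
\begin{equation}\label{ratio.eq}
R_{i+1}\ge R_i\,\frac{i+1-g}{i+1-g'}\ge R_i\exp\Big(\frac{g'-g}{i+1-g}\Big).
\end{equation}
Let $1\le s\le\min(K,H)$. We count the $n\in[N,2N)$ with $s_n\ge s$, $k_n^+\le K$ and $n-k_n^-\le H$. For each of them $[k_n^-,k_n^+]$ contains an interval $[g,g+s/2]$ with $g$ a multiple of $s/2$. There are at most $2K/s$ possible values of $g$.

Fix one, put $g'=g+s/2$, and let $n\le n'$ be the first and last stages at which it occurs. Then $R_n\ge e^{-L}$, $R_{n'}\le e^L$ and $n'-g\le H$. By \eqref{ratio.eq}, $n'-n\le4LH/s$. The count is therefore $O(LKH/s^2)$.

It follows that the stages with $s_n\in[s,2s)$, $k_n^+\in(K/2,K]$ and $n-k_n^-\in(H/2,H]$ contribute $O(L(K+H))=O(LN)$ to the sum. There are $O(\log^3N)$ dyadic choices of $(s,K,H)$.
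\end{proof}

Let $\nu_n(T)=d(A_n(T))$ if $k_n^-\le|T|\le k_n^+$, and $\nu_n(T)=0$ otherwise. This weight depends only on $|T|$ and has total mass at most $\zeta_n^a$. It controls the effect of removing relations.

\begin{claim}\label{lip.claim}
If $n$ is regular and $c'\subseteq c$ are in $\Omega_n$, then, with $0/0=0$,
\[
\zeta(c')-\zeta(c)\le s_n(1+\log n)\sum_T\nu_n(T)\frac{r_c(T)-r_{c'}(T)}{r_c(T)}+\delta_n .
\]
\end{claim}
\begin{proof}
Discard the sizes outside $[k_n^-,k_n^+]$. Let $X$ be a cube with $j$ free elements and $m$ elements that are always present. Let $z_k$ be the total amplitude of its members of size $k$, so that $\sum_kd(z_k)=\nu_n(X)$. Split $X$ according to whether a given free element is present. The halves have amplitudes $\sum\pi_kz_k$ and $\sum(1-\pi_k)z_k$, where $\pi_k=(k-m)/j$. The values of $\pi_k$ that contribute lie in an interval $[\pi_-,\pi_+]\subseteq[0,1]$ of length at most $s_n/j$. Write the two amplitudes as
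\[
\pi_-A_n(X)+\sum_k(\pi_k-\pi_-)z_k,\qquad(1-\pi_+)A_n(X)+\sum_k(\pi_+-\pi_k)z_k .
\]
By subadditivity, the split increases $D$ by at most $s_n\nu_n(X)/j$.

To divide a cell of $c$ into cells of $c'$, run through its free elements in decreasing order. Split at each one that is not $c'$-below an element already known to be present. The cubes containing a given $T$ that get split have $j=r,r-1,\dots,r'+1$ free elements, where $r=r_c(T)$ and $r'=r_{c'}(T)$. Finally $\sum_{j=r'+1}^r1/j\le(1+\log n)(r-r')/r$.
\end{proof}

\subsection{Dense Stages}

Fix $\beta\in(1-\alpha,1)$. Call a regular stage $n$ \emph{dense} if $k_{n'}^+>N^\beta$ for some $n'\in[N,n]$, and \emph{sparse} otherwise. Let $F_{\rm d}$ and $F_{\rm s}$ be the contributions of the dense and the sparse stages to $F$.

\begin{claim}\label{top.claim}
Let $n$ be regular and $\ell\le n/2$. Let $\Pi$ partition the subsets $T\subseteq[n]$ according to $T\setminus[n-\ell]$. Then $D(\Pi)\le O(\zeta_n^a\,\ell\,\omega_n/n)+\delta_n$.
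\end{claim}
\begin{proof}
Let $\chi=A_n(T)/\bP(T_n=T)$, which is a function of $|T|$. Under the law of $T_n$ it has mean $1$ and modulus $1+\zeta_n^a$, so $|\chi-1|^2$ has mean at most $3\zeta_n^a$. For the rest of this proof, $T$ has the law of $T_n$ conditioned on $k_n^-\le|T|\le k_n^+$. Then $\bE|\chi-1|^2\le4\zeta_n^a$ and $|\bE\chi-1|\le\delta_n$.

Let $\bE_j$ denote conditioning on $T\setminus[j]$, and put $Y_j=\bE_j\chi$. Since $d(z)\le|z-1|^2/2$, and martingale increments are orthogonal,
\[
D(\Pi)\le\bE\,d(Y_{n-\ell})+\delta_n\le\sum_{n-\ell<j\le n}\bE|Y_{j-1}-Y_j|^2+\delta_n .
\]
The increments vanish if $s_n=0$, so let $s=s_n\ge1$. Put $h=|T\cap[j]|$ and $\bar h=\bE_jh$. Given $h$ and $T\setminus[j]$, the element $j-1$ is in $T$ with probability $h/j$. By Cauchy--Schwarz,
\[
\bE_j|Y_{j-1}-Y_j|^2=\frac{|\mathrm{Cov}_j(\chi,h)|^2}{\bar h(j-\bar h)}
\le\frac{\bE_j|\chi-1|^2}j\Big(\frac{\mathrm{Var}_jh}{\bar h}+\frac{\mathrm{Var}_jh}{j-\bar h}\Big),
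\]
where fractions with zero denominator are read as zero.

Let $V=\mathrm{Var}_jh/\bar h$. Given $T\setminus[j]$, the variable $h\ge0$ lies in an interval of length $s$. Hence $\mathrm{Var}_jh\le\min(s\bar h,s^2)$ and $1+h\le3\max(\bar h,s)$. This gives $V\le s$ and $V\le3s^2/(1+h)$. By Vandermonde's identity,
\[
\bE\Big[\frac1{1+h}\,\Big|\,|T|=k\Big]\le\frac{n+1}{(j+1)(k+1)}\le\frac2{k+1}.
\]
As $k_n^+\le k+s$, we obtain $\bE[V\mid|T|=k]\le\min(s,6s^2/(k+1))\le7s^2/k_n^+$. The same argument for the complement of $T$ bounds the conditional mean of $\mathrm{Var}_jh/(j-\bar h)$ by $7s^2/(n-k_n^-)$. Both ratios are functions of $T\setminus[j]$, and $\chi$ is a function of $|T|$. Therefore $\bE|Y_{j-1}-Y_j|^2\le28\zeta_n^a\omega_n/j$.
\end{proof}

\begin{lemma}\label{dense.lemma}
$\bE F_{\rm d}<\infty$ and $\EQ e^{2F_{\rm d}}<\infty$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil N^{1-\beta}\log^3N\rceil$. Note that $\ell N^{-\alpha}$ is at most a negative power of $N$. Let $n_1$ be the first stage in $[N,2N)$ with $k_{n_1}^+>N^\beta$, if there is one. The dense stages before $n_1+2\ell$ contribute at most $2\ell N^{-\alpha}$. This is summable over $N$, so we may ignore them.

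Apply \eqref{ratio.eq} with $g=N^\beta/2$ and $g'=N^\beta$. For $n_1+\ell\le i<2N$ it gives $R_i\ge\exp(-L+\ell N^{\beta-1}/4)\ge1$, and hence $\kappa_i\ge N^\beta/4$. By \eqref{kappa.eq}, the remaining dense stages have $\Lambda_{n-\ell}/\Lambda_n\le n^{-5}$, so $b_n\ge n-\ell$. Outside $\cB_n$, the set $\dn_{C_n'}T$ is then determined by $T\setminus[n-\ell]$. Discarding $\cB_n$ and using Claims \ref{memory.claim} and \ref{top.claim} gives
\[
\bE\zeta(C_n')=O(N^{-\alpha-1}\ell\,\omega_n+n^{-2}).
\]
By Claim \ref{spread.claim} these terms have a finite sum over all $N$. In particular $\bE F_{\rm d}<\infty$.

Cut each range $[n_1+2\ell,2N)$ into consecutive blocks $I$ of length $\ell$, the last possibly shorter. Let $F_I\le1$ be the sum of $\zeta(C_n')$ over the regular $n\in I$. It depends only on the $T_i$ with $\min I-\ell<i<\max I$. Over this range $\prod(1+\zeta_i^a)=O(1)$, by $(H_\alpha)$. So by \eqref{dom.eq}, the conditional $\bQ$-mean of $e^{4F_I}$ given all earlier $T_i$ is $1+O(\bE F_I)$.

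Colour the blocks alternately with two colours. Blocks of the same colour depend on disjoint ranges, and $\sum_I\bE F_I<\infty$. Successive conditioning gives $\EQ\exp(4\sum F_I)<\infty$ for each colour. Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Sparse Stages}\label{sparse.sec}

Now let $\alpha>2/3$ and $\beta=1/3$. At a sparse stage $s_n\le k_n^+\le N^{1/3}$. We prove necessity first.

\begin{lemma}\label{nec.lemma}
If $\EQ F_{\rm s}<\infty$, then $\bE F_{\rm s}<\infty$.
\end{lemma}
\begin{proof}
Fix a sparse $n$ and let $\Phi_i=\bE[\zeta(C_n)\mid T_0,\dots,T_i]$. Let $\Phi_i^0$ be the value of $\Phi_i$ when $T_i$ is replaced by $\emptyset$. By \eqref{mono.eq}, $\Phi_i\le\Phi_i^0$. We claim that for $i\in J_n$, whatever the values of $T_0,\dots,T_{i-1}$,
\begin{equation}\label{iota.eq}
\Phi_i^0-\Phi_{i-1}\le\iota_{n,i}:=N^{1/3-\alpha}(1+\log n)\Big(\frac{k_n^+}n+\frac{\kappa_i}i\Big)+\delta_n .
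\end{equation}
Fix these values and a set $T\subseteq[n]$. Let $r$ and $r'$ be the values of $r_{C_n}(T)$ before and after $T_i$ is replaced by $\emptyset$. The sets $T$ containing $i$ have $\nu_n$-mass at most $\zeta_n^ak_n^+/n$. By Claim \ref{lip.claim}, it is therefore enough to show that $\bE[(r-r')/r]\le\kappa_i/i$ when $i\notin T$.

Condition on the sets $T_j\setminus[i+1]$ for $i<j<n$. They determine which $j>i$ lie in $\dn_{C_n}T$. Let $H$ be the union of $T_j\cap[i+1]$ over these $j$, and condition also on $h=|H|$. By symmetry, $H$ is a uniform $h$-subset of $[i+1]$, independent of $T_i$. We have $r=r'$ unless $i\in H$, which has probability $h/(i+1)$.

On that event, condition further on $|T_i|$ and on $Z=(H\setminus\{i\})\cup T_i$. The strict past of $T$ is now determined, and $H\setminus\{i\}$ is a uniform $(h-1)$-subset of $Z$. An element can be lost only if it is equal to or below some element of $Z$, and it is kept if that element is in $H$. So each element is lost with probability at most $|T_i|/h$: this is clear if $T_i=\emptyset$, and otherwise $1-(h-1)/|Z|\le|T_i|/h$. Multiplying by $h/(i+1)$ and averaging proves \eqref{iota.eq}.

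Applying \eqref{dom.eq} to $\Phi_i^0-\Phi_i\ge0$ gives $\EQ\Phi_i\ge\EQ\Phi_{i-1}-\zeta_i^a\iota_{n,i}$. Now $\Phi_{n-1}=\zeta(C_n)$. Also $\Phi_{b_n}\ge\bz_n-O(n^{-2})$ by Claim \ref{memory.claim}(c), since $C_n'$ is independent of $T_0,\dots,T_{b_n}$. Hence
\begin{equation}\label{compare.eq}
\bz_n\le\EQ\zeta(C_n)+O(n^{-2})+\sum_{i\in J_n}\zeta_i^a\iota_{n,i}.
\end{equation}

Fix $N$ and $i$, and consider the sparse $n\in[N,2N)$ with $i\in J_n$. Let $n^*$ be the last of them. Claim \ref{memory.claim} gives $i\ge N^{1-o(1)}$ and $\kappa_i=O(NL/(n-i))$. Each such $n<n^*$ lies in $J_{n^*}$, so part (b) of that claim also gives $k_n^+=O(NL/(n^*-n))$. Thus the sum of $\iota_{n,i}$ over these $n$ is at most $N^{1/3-\alpha+o(1)}$. Since $\sum_{i<2N}\zeta_i^a=O(N^{1-\alpha})$, the last term of \eqref{compare.eq} sums to at most $N^{4/3-2\alpha+o(1)}$ over $[N,2N)$. This is summable over $N$.
\end{proof}

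For sufficiency we must control the removal of many $T_i$ at once. For $B\subseteq J_n$, let $C_n^B$ be the order on $[n]$ generated by the $T_i$ with $i\in J_n\setminus B$. Let $U_y$ and $U_y^B$ be the sets of elements equal to or above $y$ in $C_n'$ and $C_n^B$. The following is proved in Appendix \ref{trees.app}.

\begin{claim}\label{trees.claim}
There are functions $\Gamma_{n,i}(\bT)\ge0$, $i\in J_n$, such that
\[
\sum_{y<n}\frac{|U_y\setminus U_y^B|}{|U_y|}\le\sum_{i\in B}\Gamma_{n,i}\qquad\text{for all }B\subseteq J_n .
\]
For each fixed integer $p\ge1$ they satisfy $(\bE\,\Gamma_{n,i}^p)^{1/p}\le n^{1+o(1)}/(n-i)$, uniformly in $i$.
\end{claim}

\begin{lemma}\label{suff.lemma}
If $\bE F_{\rm s}<\infty$, then $\EQ e^{2F_{\rm s}}<\infty$.
\end{lemma}
\begin{proof}
Let $n$ be sparse and let $\bT,\bT^*$ be any two sequences. Unstarred quantities refer to $\bT$. Put $B=\{i\in J_n:T_i\ne T_i^*\}$. By \eqref{mono.eq}, $\zeta(C_n(\bT^*))\le\zeta(C_n^B)$. We apply Claim \ref{lip.claim} with $c=C_n'$ and $c'=C_n^B$.

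We have $\nu_n(\cB_n)\le4\rho_n$. If $T\notin\cB_n$ and $\nu_n(T)>0$, then $r_c(T)\ge b_n-N^{1/3}\ge b_n/2$. An element $y$ is counted by $r_c(T)-r_{c'}(T)$ only if $T$ meets $U_y\setminus\{y\}$ and misses $U_y^B\setminus\{y\}$. For a uniform $T$ of given size that meets $U_y\setminus\{y\}$, a random element of the intersection is uniform in $U_y\setminus\{y\}$. So these $T$ have $\nu_n$-mass at most $2\zeta_n^a|U_y\setminus U_y^B|/|U_y|$. Claim \ref{trees.claim} now gives
\[
\zeta(C_n(\bT^*))\le\zeta(C_n')+4s_n(1+\log n)\rho_n+\delta_n+\sum_{i\in B}W_{n,i},
\qquad W_{n,i}=\frac{4s_n(1+\log n)}{n^\alpha b_n}\Gamma_{n,i}.
\]
Let $\eta=(\alpha-2/3)/2$ and $w_{n,i}=N^{\eta-\alpha}s_n/(n-i)\le1$. If $s_n=0$ then $W_{n,i}=0$. Otherwise, for every fixed $p$,
\[
\bE(W_{n,i}-w_{n,i})_+\le\bE(W_{n,i}/w_{n,i})^p\le n^{-p\eta+o(1)}.
\]
We absorb these excesses into the other terms and use Claim \ref{memory.claim}(c). This gives a function $Z_n$ with $\bE Z_n\le\bz_n+O(n^{-3/2})$ and
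\begin{equation}\label{cert.eq}
\zeta(C_n(\bT^*))\le Z_n(\bT)+\sum_{i\in J_n}w_{n,i}\one[T_i\ne T_i^*]\qquad\text{for all }\bT,\bT^*.
\end{equation}

Let $w_i$ be the sum of $w_{n,i}$ over all sparse $n$ with $i\in J_n$. The sparse stages in $[N,2N)$ have $\sum s_n^2\le N^{1/3}\sum\omega_n\le N^{4/3+o(1)}$. By Young's convolution inequality, their contribution to the sequence $(w_i)$ has $\ell^2$ norm at most
\[
N^{\eta-\alpha}(1+\log2N)\Big(\sum s_n^2\Big)^{1/2}\le N^{-\eta+o(1)}.
\]
Hence $\sum w_i^2<\infty$. As $(H_\alpha)$ implies $\sum(\zeta_i^a)^2<\infty$, also $\sum\zeta_i^aw_i<\infty$.

We finish with a Lipschitz envelope, a standard device in concentration inequalities (see \cite{combes}). Let $G$ and $Z$ be the sums of $\zeta(C_n)$ and $Z_n$ over a finite set of sparse stages, and put
\[
\tilde G(\bT^*)=\inf_{\bT}\Big(Z(\bT)+\sum_iw_i\one[T_i\ne T_i^*]\Big).
\]
By \eqref{cert.eq}, $G\le\tilde G\le Z$. Changing the $i$th set changes $\tilde G$ by at most $w_i$. So, given the past, the $i$th increment $\Delta$ of the $\bP$-martingale $\bE[\tilde G\mid T_0,\dots,T_i]$ lies in an interval of length $w_i$. By \eqref{dom.eq}, its conditional $\bQ$-mean is at most $\zeta_i^aw_i$. Hoeffding's lemma \cite{hoeffding} states that a variable $\Delta$ with mean $a$ and range of length $w$ has $e^{2\Delta}$ of mean at most $e^{2a+w^2/2}$. Applying it at each step gives
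\[
\EQ e^{2G}\le\exp\Big(2\bE Z+2\sum_i\zeta_i^aw_i+\frac12\sum_iw_i^2\Big).
\]
The right side is bounded independently of the finite set of stages, and the lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
(i) The case of finitely many non-zero couplings is Theorem \ref{finite.thm} below. Otherwise $F=F_{\rm d}+F_{\rm s}+O(1)$. If $\mu$ extends, then $\EQ F<\infty$ by Lemma \ref{q.lemma}, and Lemmas \ref{dense.lemma} and \ref{nec.lemma} give $\sum\bz_n=\bE F<\infty$. Conversely, let $\bE F<\infty$. Lemmas \ref{dense.lemma} and \ref{suff.lemma} and Cauchy--Schwarz give $\EQ e^F<\infty$, so $\mu$ extends.

(ii) Here $\kappa_n\to\infty$, so infinitely many couplings are non-zero. Choose $\beta\in(1-\alpha,\gamma)$. Since $k_n^+\ge\kappa_n-1$, every large regular stage is dense. Apply Lemmas \ref{q.lemma} and \ref{dense.lemma}.
\end{proof}

\subsection{Examples}\label{examples.sec}

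\subsubsection{Finitely many non-zero couplings}

Let $K$ be the largest index with $t_K\ne0$. Claim 3.8 of \cite{sz} covers colinear couplings, the case $K=1$, and the case $t_{K-1}=0$. The generic case was left open. The following proof uses only Claim \ref{mart.claim} from the preceding subsections.

\begin{theorem}\label{finite.thm}
A model with finitely many non-zero couplings fails to extend if and only if $K=1$ and $t_1/t_0\notin(0,\infty)$. This is also the only case in which $\sum\bz_n=\infty$.
\end{theorem}
\begin{proof}
If $K=0$ all defects vanish. Let $K=1$ and $t_1/t_0=se^{i\phi}$ with $s>0$. Each cell contains at most one set of non-zero amplitude, so all nodes at stage $n$ have defect
\[
\frac{1+ns}{|1+nse^{i\phi}|}-1=\frac{1-\cos\phi}{ns}+O(n^{-2}),
\]
and Theorem \ref{sz.thm} applies.

Let $K\ge2$, and scale so that $t_K=1$. Then $\lambda(r+m,m)$ vanishes for $m>K$. For $m\le K$ it is a polynomial in $r$ of degree $K-m$ with positive leading coefficient. Its argument is $O(1/(1+r))$, and is zero if $m=K$. Also $\arg\lambda_n=O(1/n)$. Since $d(z)\le|z|(\arg z)^2/2$, the contribution to $\zeta(c)$ of a cell with $m$ maximal and $r$ free elements is
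\[
O(n^{-K-2})\ \text{ if }m=K,\qquad O\big(n^{-K}(1+r)^{K-m-2}\big)\ \text{ if }m<K.
\]
There are at most $n^m$ cells for each $m$, so those with $m\ne K-1$ contribute $O(n^{-2})$ in total. For $m=K-1\ge1$, we bound $r$ from below by the size $\varpi_x$ of the strict past of one maximal element $x$. As $\varpi_0=0$, we obtain
\begin{equation}\label{finite.eq}
\zeta(c)=O\Big(n^{-2}\sum_{x<n}\frac1{1+\varpi_x}\Big).
\end{equation}
In particular $\zeta_n^a=O(1/n)$.

Let $R=\lceil\log^2n\rceil$ and divide $[R^2]$ into $R$ sets of size $R$. Apply Claim \ref{mart.claim} to each, with $j=R^2$, $\theta=\Lambda_{R^2}$ and $w=\lceil\sqrt n\rceil$. Here $\theta\sum_{l\ge w}1/\Lambda_l=O(R^{2K}n^{-1/2})\le1$ for large $n$. So outside an event of probability $eR2^{-R}$, all but $Rw$ elements $x$ of $C_n$ are equal to or above a member of each of the $R$ sets. These have $1+\varpi_x\ge R$, and \eqref{finite.eq} gives $\zeta(C_n)=O(1/(n\log^2n))$. Thus $\sum\bz_n<\infty$.

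By \eqref{mod.eq}, $|\mu(c)|\le\bP(C_n=c)\prod_{j<n}(1+\zeta_j^a)\le n^{O(1)}\bP(C_n=c)$. Hence \eqref{step.eq} gives
\[
S_{n+1}\le\Big(1+O\Big(\frac1{n\log^2n}\Big)\Big)S_n+n^{O(1)}2^{-R},
\]
and $S_n$ is bounded.
\end{proof}

If $K\ge2$ and $t_{K-1}/t_K\notin[0,\infty)$, then $\zeta_n^a\sim Kd(t_{K-1}/t_K)/n$. All these models extend although they fail the antichain test.

\subsubsection{Infinitely many non-zero couplings}

Part (ii) of Theorem \ref{main.thm} gives extendible models whose phases never settle. Consider a model with $t_k=t^ke^{ik^\tau}$, where $t>0$ and $0<\tau<1/2$. Then $|T_n|$ is binomial, with mean $\kappa_n=nt/(1+t)$. For independent copies $k,k'$ of it,
\[
1-(1+\zeta_n^a)^{-2}=\bE\big[1-\cos(k^\tau-k'^\tau)\big].
\]
This is of order $n^{2\tau-1}$. The upper bound follows from $|k^\tau-\kappa_n^\tau|\le\kappa_n^{\tau-1}|k-\kappa_n|$, and the lower bound from the central limit theorem. So $\mu$ extends, while $\sum\zeta_n^a=\infty$.

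In the other direction, part (i) excludes models that pass the chain test.

\begin{claim}
There is a model with $\zeta_n^a=O(1/n)$ and $\zeta_n^c=0$ for all $n$ which does not extend.
\end{claim}
\begin{proof}
Let $k_j=2\cdot4^{j-1}$ for $j\ge1$, and $t_0=t_2=1$. Given integers $n_j\ge k_{j+1}$ with $n_{j+1}\ge2n_j$, define the other non-zero couplings by
\[
\binom{n_j}{k_j}t_{k_j}=\binom{n_j}{k_{j+1}}t_{k_{j+1}}=-n_j\binom{n_j}{k_j+1}t_{k_j+1}.
\]
Put $y_k=\binom nk|t_k|$. Then $y_{k_j+1}\le(n/n_j^2)y_{k_j}$ for $n\le n_j$, and $y_{k_j+1}\le(n_j/n^2)y_{k_{j+1}}$ for $n\ge n_j$. Summing over $j$ shows that $\lambda_n>0$, that $\zeta_n^a=O(1/n)$, and that $n\lambda(n,1)=\sum_kk\binom nkt_k\ge0$. Hence $\zeta_n^c=0$.

We choose the $n_j$ in turn. Write $k=k_j$, set the couplings beyond $t_{4k}$ to zero for the moment, and let $n_j\to\infty$ with $n_j/2\le n\le n_j$. For $x\le n_j$, $\Lambda_x$ is of order $(x+1)^k$, uniformly in $n_j$. Counting paths and using \eqref{kappa.eq}, for $y<x<n$,
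\[
\bP(y\prec x)\le\frac{\kappa_x}x\prod_{y<i<x}\Big(1+\frac{\kappa_i}i\Big)\le\frac{4k}x\frac{\Lambda_x}{\Lambda_y}=O\Big(\frac{n^{k-1}}{(y+1)^k}\Big).
\]
So the past of each element has mean size $O(n^{1-1/k})$. With probability $1-o(1)$, a uniform $(k+1)$-subset of $C_n$ is therefore an antichain with $r\le n^{1-1/(2k)}$ elements below it. Now $|t_{k+1}|$ is of order $n^{-2}$ and $t_{4k}$ of order $n^{-3k}$. The cell of such a subset thus has
\[
\lambda(r+k+1,k+1)=t_{k+1}+\binom r{3k-1}t_{4k}=(1+o(1))\,t_{k+1}<0 .
\]
Hence $\bz_n\ge(2-o(1))y_{k+1}/\Lambda_n\ge(1-o(1))/(2n_j)$. For large $n_j$ the sum of $\bz_n$ over $n_j/2\le n\le n_j$ exceeds $1/5$. By continuity this remains true if $n_{j+1},n_{j+2},\dots$ are chosen large enough, since the later couplings are then arbitrarily small. So $\sum\bz_n=\infty$, and Theorem \ref{main.thm} applies.
\end{proof}

\subsection{The Limits of Series Criteria}\label{limits.sec}

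We now solve a family of models in which $\zeta_n^a$ need not be small. They are obtained from transitive percolation by changing $\lambda_0$ and no other $\lambda_n$.

\begin{theorem}\label{family.thm}
Let $t_k=t^k+z(-1)^k$, where $t>0$ and $z\in\mathbb C\setminus\{0,-1\}$. Then $\mu$ extends if and only if
\[
t>\sqrt2-1,\qquad\text{or}\qquad t=\sqrt2-1\ \text{ and }\ |z(1+z)|<1/\sqrt2 .
\]
In all cases $\sum\bz_n<\infty$.
\end{theorem}
\begin{proof}
Put $q=1/(1+t)$. Then $\lambda(\varpi,m)=t^mq^{m-\varpi}+z(-1)^m\one[\varpi=m]$, and $\lambda_n=q^{-n}$ for $n\ge1$. The amplitudes are those of transitive percolation, except when the past of the new element consists of minimal elements. If $c\in\Omega_n$ has $l$ minimal elements, then
\begin{equation}\label{familyzeta.eq}
\zeta(c)=q^n\sum_{m=0}^l\binom lmd(t_m)\le2|z|2^lq^n .
\end{equation}
Since $\bE2^l\le\prod_{j\ge0}(1+|t_0|/\Lambda_j)<\infty$, we get $\bz_n=O(q^n)$.

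The transition from $c$ that creates a minimal element has modulus $|1+z|q^n$. The moduli of the others sum to $1+f_lq^n$, where
\[
f_l=\sum_{m=1}^l\binom lm|t_m|-q^{-l},\qquad|z|(2^l-1)-2q^{-l}\le f_l\le|z|2^l .
\]
Let $P(x)=\prod_{j\ge0}(1+xq^j)$ and $x_l=|z|\max(1,2q)^l$.

Consider histories with $l$ minimal elements in all, born at prescribed stages. If a non-minimal element is born after $l'\le l$ minimal and $j$ non-minimal ones, it contributes the factor $1+f_{l'}q^{l'+j}\le1+x_lq^j$. Summing the powers of $q$ from the minimal elements over their possible birth stages gives at most $q^{\binom l2}\prod_{j\ge1}(1-q^j)^{-1}$. For a lower bound, keep only the histories in which all minimal elements are born first. Thus
\[
\sum_{l\ge1}|1+z|^{l-1}q^{\binom l2}P(f_lq^l)\le|\mu|(\Omega)\le O(1)\sum_{l\ge1}|1+z|^{l-1}q^{\binom l2}P(x_l).
\]
If $q\le1/2$ the upper series converges. Let $q>1/2$, and put $h=\log(1/q)$ and $g=\log(2q)>0$. From $P(x/q)=(1+x/q)P(x)$ we get
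\[
\log P(x)=\frac{\log^2x}{2h}+\frac{\log x}2+O(1)\qquad(x\ge1).
\]
Since $f_lq^l=x_l+O(1)$, for large $l$ the $l$th term of either series has logarithm
\[
\frac{g^2-h^2}{2h}\,l^2+\Big(\log|1+z|+\frac gh\log|z|+\frac{g+h}2\Big)l+O(1).
\]
Finally, $g<h$ iff $t>\sqrt2-1$. At $t=\sqrt2-1$ we have $g=h=\log\sqrt2$, and the coefficient of $l$ is $\log(\sqrt2\,|z(1+z)|)$.
\end{proof}

So the hypothesis of Theorem \ref{main.thm}(i) cannot be omitted. A different choice of average would not help.

\begin{corollary}\label{nogo.cor}
There are two $\csg$ models with defects $\zeta$ and $\zeta'$ such that $\zeta(c)\le\zeta'(c)\le4\zeta(c)$ at every node, where the first extends and the second does not. Hence no condition on the defects that is insensitive to bounded factors characterises extension for all models. In particular, no condition $\sum_cp(c)\zeta(c)<\infty$ with fixed weights $p(c)\ge0$ does so.
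\end{corollary}
\begin{proof}
Take $t=\sqrt2-1$, with $z=i/2$ and $z=i$. For $z=i\tau$ we have $d(t_m)=\tau^2/(\sqrt{t^{2m}+\tau^2}+t^m)$. Doubling $\tau$ multiplies this by a factor between $1$ and $4$. Apply \eqref{familyzeta.eq} and Theorem \ref{family.thm}.
\end{proof}

\section{Discussion}\label{discussion.sec}

When the antichain defect decays fast enough, extension is decided by the average behaviour of a classical growth model. This enlarges the supply of $\csg$ dynamics in which every covariant event has an amplitude. For example, the models with finitely many couplings need no tuning of their phases once $K\ge2$.

Theorem \ref{family.thm} shows a second way for the variation to diverge. A large antichain is very unlikely in the classical model, but a layer of elements born above it can gain more in modulus than the antichain costs. The mean defect does not see this effect.

We have not characterised extension for arbitrary couplings, and by Corollary \ref{nogo.cor} a general characterisation cannot take the form of a series test of the above kind. The exponent $2/3$ arises from balancing the estimates for dense and sparse stages, and we have no example showing that it is optimal. It would be interesting to find the weakest decay of $\zeta_n^a$ under which $\sum\bz_n$ decides extension. One may also ask whether the non-extendible models of Theorem \ref{family.thm} admit a conditional extension of the kind proposed by Sorkin \cite{sorkin}.

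\appendix

\section{The Mean Defect in Closed Form}\label{formula.app}

A \emph{stem} is a subset that contains its own past. By definition, $1+\bz_n$ is the sum over $(\varpi,m)$ of $|\lambda(\varpi,m)/\lambda_n|$ times the expected number of stems of $C_n$ with $\varpi$ elements, exactly $m$ of them maximal.

Let $M\subseteq E\subseteq[n]$, with $|E|=\varpi$ and $|M|=j$. The set $E$ is a stem in which all elements of $M$ are maximal iff $T_i\subseteq E\setminus M$ for every $i\in E$. This has probability
\[
\prod_{i\in E}\frac{\Lambda_{|(E\setminus M)\cap[i]|}}{\Lambda_i}.
\]
The numerators for $i\in E\setminus M$ multiply to $\prod_{l<\varpi-j}\Lambda_l$. As $M$ varies in $E$, the indices of the numerators for $i\in M$ run once through the non-decreasing sequences of length $j$ in $\{0,\dots,\varpi-j\}$. This gives $\mathsf h_j$. Summing over $E$ then gives $\mathsf e_\varpi$. A stem with $m$ maximal elements has been counted $\binom mj$ times, so binomial inversion yields \eqref{formula.eq}.

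\section{Removing Elements from a Classical Growth}\label{trees.app}

\begin{proof}[Proof of Claim \ref{trees.claim}]
All relations refer to $C_n'$. For each $y$ we make $U_y$ into a tree rooted at $y$, by letting each $j\in U_y\setminus\{y\}$ choose a parent uniformly from $T_j\cap U_y$. If $y\prec i$, let $\sigma_{y,i}$ be the fraction of $U_y$ in the subtree rooted at $i$. Otherwise let $\sigma_{y,i}=0$. Every element of $U_y\setminus U_y^B$ lies in the subtree of some $i\in B$ with $y\prec i$. So the first assertion holds with $\Gamma_{n,i}=\bE[\sum_y\sigma_{y,i}\mid\bT]$.

\emph{Reduction to stage $i$.} Condition on $T_0,\dots,T_i$, and let $y\prec i$ and $u=|U_y\cap[i+1]|$. A later element $j$ joins $U_y$ with a probability that depends only on $j$ and $|U_y\cap[j]|$. If it joins, its parent is uniform in $U_y\cap[j]$. So the subtree of $i$ and its complement grow as a P\'olya urn started from $(1,u-1)$, for a number of steps that is independent of the draws. The urn fraction is a martingale with a $\mathrm{Beta}(1,u-1)$ limit, so its $p$th moment is at most $p!/u^p$. By the inequalities of Jensen and Minkowski,
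\begin{equation}\label{gammag.eq}
\bE\,\Gamma_{n,i}^p\le p!\,\bE G_i^p,\qquad\text{where}\quad G_j=\sum_{y\prec j}\frac1{|U_y\cap[j+1]|}.
\end{equation}

\emph{One step.} Let $j\in J_n$, and let $\bE'$ denote conditioning on $T_0,\dots,T_{j-1}$. For $y<j$ put $V_y=U_y\cap[j]$, $u_y=|V_y|$ and $\xi_y=\one[T_j\cap V_y\ne\emptyset]$. Then $G_j=\sum_y\xi_y/(u_y+1)$. Define
\[
g(x)=\sum_{y:\,x\in V_y}\frac1{u_y},\qquad
\Psi_p(j)=\sum_{x<j}g(x)^p=\sum_{y_1,\dots,y_p}\frac{|V_{y_1}\cap\dots\cap V_{y_p}|}{u_{y_1}\cdots u_{y_p}},
\]
and define $\Psi_p(n)$ in the same way. Note that $\Psi_1(j)=j$ and $\Psi_p(b_n+1)=b_n+1$. Put
\[
\Theta_p=\sum_{y_1,\dots,y_p}\frac{|V_{y_1}\cap\dots\cap V_{y_p}|}{u_{y_1}\cdots u_{y_p}}\,\frac{\bE'\xi_{y_1}}{u_{y_1}+1}\le\frac{\kappa_j}j\Psi_p(j),
\]
where we used $\bE'\xi_y\le u_y\kappa_j/j$. In passing from $j$ to $j+1$, each $1/u_y$ is multiplied by $1-\xi_y/(u_y+1)$, and the new element has $g$-value $1+G_j$. Keeping only the decrease of the first factor gives
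\begin{equation}\label{psi.eq}
\bE'\Psi_p(j+1)\le\Psi_p(j)-\Theta_p+\bE'(1+G_j)^p .
\end{equation}

Next expand $G_j^p$ as a sum over $y_1,\dots,y_p$. When $\xi_{y_1}=1$, choose $x_1$ uniformly in $T_j\cap V_{y_1}$. It is then uniform in $V_{y_1}$. So the event that $x_1$ lies in all the $V_{y_l}$ contributes at most $\Theta_p$ to $\bE'G_j^p$. In any other case with all $\xi_{y_l}=1$, there are $x_l\in T_j\cap V_{y_l}$ that are not all equal. These cases contribute at most
\[
\sum_{x_1,\dots,x_p\text{ not all equal}}g(x_1)\cdots g(x_p)\,\bP(x_1,\dots,x_p\in T_j).
\]
Any $h$ distinct elements lie in $T_j$ with probability at most $\bE|T_j|^h/j^h$. H\"older's inequality gives $\Psi_a\Psi_{a'}\le\Psi_1\Psi_{a+a'-1}$ for $a,a'\ge1$. Grouping the tuples by their pattern of equalities, we obtain
\begin{equation}\label{g.eq}
\bE'G_j^p\le\Theta_p+O(1)\sum_{h=2}^p\frac{\bE|T_j|^h}j\Psi_{p-h+1}(j).
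\end{equation}
Here and below the constants may depend on $p$.

\emph{Induction on $p$.} Put $K=n\log^2n/(n-i)$ and $M=K\log n$. Let $j\in J_n$ with $j\le i$. For large $n$, Claim \ref{memory.claim}(b) and $\kappa_j\ge1$ give $\kappa_j\le2K$ and $\bE|T_j|^h\le2K^{h-1}\kappa_j$ for $h\le p$. We show that, for all such $j$,
\[
\bE\Psi_p(j)=O(nM^{p-1}),\qquad\bE G_j^p=O\Big(\frac{\kappa_j}j\,nM^{p-1}\Big).
\]
For $p=1$ this follows from $\Psi_1(j)=j$ and \eqref{g.eq}. For $p\ge2$, expand $(1+G_j)^p$ in \eqref{psi.eq} and insert \eqref{g.eq}. The terms $\Theta_p$ cancel, and the bounds for smaller exponents give
\[
\bE\Psi_p(j+1)-\bE\Psi_p(j)\le1+O\Big(\frac{\kappa_j}j\,nKM^{p-2}\Big).
\]
Summing over $j$ with Claim \ref{memory.claim}(a) proves the first bound. The second then follows from \eqref{g.eq}.

At $j=i$ we get $\bE G_i^p=O((n/b_n)M^p)$. Since $b_n=n^{1-o(1)}$, the claim follows from \eqref{gammag.eq}.
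\end{proof}

\begin{thebibliography}{99}
\bibitem{blms} L. Bombelli, J. Lee, D. Meyer and R. D. Sorkin, Space-time as a causal set, Phys. Rev. Lett. 59 (1987) 521--524.
\bibitem{rs} D. P. Rideout and R. D. Sorkin, A classical sequential growth dynamics for causal sets, Phys. Rev. D 61 (2000) 024002, arXiv:gr-qc/9904062.
\bibitem{obs} G. Brightwell, H. F. Dowker, R. S. Garc\'ia, J. Henson and R. D. Sorkin, ``Observables'' in causal set cosmology, Phys. Rev. D 67 (2003) 084031.
\bibitem{djs} F. Dowker, S. Johnston and S. Surya, On extending the quantum measure, J. Phys. A 43 (2010) 505305, arXiv:1007.2725.
\bibitem{sz} S. Surya and S. Zalel, A criterion for covariance in complex sequential growth models, Class. Quantum Grav. 37 (2020) 195030, arXiv:2003.11311.
\bibitem{xu} Y. Xu, Relational quantum causal processes: exact models, continuum limits, and the boundary of emergent gravity, arXiv:2607.26672, Section 29.7.
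\bibitem{bl} G. Brightwell and M. Luczak, The mathematics of causal sets, arXiv:1510.05612.
\bibitem{bg} G. Brightwell and N. Georgiou, Continuum limits for classical sequential growth models, Random Structures Algorithms 36 (2010) 218--250.
\bibitem{combes} R. Combes, An extension of McDiarmid's inequality, arXiv:1511.05240.
\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13--30.
\bibitem{sorkin} R. D. Sorkin, Toward a ``fundamental theorem of quantal measure theory'', arXiv:1104.0997.
\end{thebibliography}

\end{document}
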